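\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
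\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bw}{\overline{w}}

\begin{document}

\title{Green functions, primitive graphs and internal symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider field theories with flavours and real couplings, and we determine the families of couplings whose Green functions generate a Hopf subalgebra of the Hopf algebra of Feynman graphs. If the theory does not split into non-interacting parts, such a family is, up to rotations, rescaling and Zariski closure, a finite union of spaces of all the couplings invariant under a compact group. So only a symmetry can reduce the number of coupling constants.

The proof rests on a spanning theorem: every tensor invariant under the symmetry group is a linear combination of flavour factors of graphs with arbitrarily large girth and cyclic connectivity. In particular, primitive graphs generate all the symmetric couplings of highest valence.

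For quartic scalar theories in dimension four, we deduce that with a generic cutoff the effective potential generates every term allowed by symmetry. We also prove that linear relations between the quartic couplings are preserved by the renormalization group in all schemes if and only if they come from symmetries.
\end{abstract}

{\bf Keywords.} Green functions; Feynman graphs; combinatorial Hopf algebras; tensor invariants; renormalization group.\\

{\bf AMS classification.} 16T05, 81T18, 81T17, 15A72.

\tableofcontents

\section*{Introduction}

The Green functions of a quantum field theory are series of Feynman graphs, which the Dyson-Schwinger equations build recursively from the primitive graphs \cite{BK,Kreimer}. Their components generate a subalgebra of the Connes-Kreimer Hopf algebra \cite{CK}. This subalgebra is Hopf when renormalization closes on the chosen coupling constants. Foissy classified large families of Hopf systems with one coupling constant \cite{Foissy1,Foissy2}, and asked in \cite{Foissy3} how many constants a given theory needs. One constant per interaction is always enough \cite{Foissy3,Suijlekom}. Working with decorated trees, he proved that QCD cannot do with fewer, and conjectured the same for all theories with enough primitive graphs.

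In that setting each type of particle occurs once. When particles come in several flavours, far fewer constants may suffice: $d$ real scalar fields have $\binom{d+3}{4}$ quartic interactions, and the $O(d)$ model is renormalizable with a single constant. The reason is that the set of all couplings invariant under a group is stable under renormalization. The aim of this text is to prove the converse.

This converse is an old working principle in physics. It underlies Gell-Mann's rule that what is not forbidden is compulsory \cite{GellMann} and 't~Hooft's notion of naturalness \cite{tHooft}. It has been questioned since the discovery of relations between parameters which hold to all orders with no ordinary symmetry behind them \cite{FGOO,HF}, and new sufficient conditions for stability have been given \cite{dBT}. As to necessary conditions, Kaidi, Tachikawa and Zhang showed that selection rules defined by a fusion algebra reduce, at high loop order, to those of a group \cite{KTZ}. We know of no earlier result for general relations between couplings.\\

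Let $\lambda$ be a real coupling and $G$ its symmetry group. We assume that $\lambda$ is indecomposable, that is to say that the fields do not split into two sets which do not interact. Each graph $\Gamma$ has a flavour factor $w_\Gamma(\lambda)$, which is a $G$-invariant tensor. We prove the following results.
\begin{itemize}
\item The flavour factors of graphs with arbitrarily large girth and cyclic connectivity span all the $G$-invariant tensors (theorem \ref{theospan}, which also covers decomposable couplings). These graphs are primitive when the number of their legs is the highest valence of the theory (lemma \ref{lemprimitive}).
\item The Green functions of a family of such couplings generate a Hopf subalgebra if and only if, with each $\lambda$, the family contains all the couplings having the symmetries of $\lambda$, up to rotations, rescaling and Zariski closure (theorem \ref{theohopf}). This gives the least number of coupling constants in terms of $G$ (corollary \ref{cornumber}).
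\item For quartic theories in dimension four, the spanning property holds for the actual sums of Feynman integrals. One generic cutoff works for all potentials and all numbers of fields (theorem \ref{theocutoff}).
\item A linear space of quartic potentials containing an indecomposable one is preserved by the renormalization group in all schemes if and only if, with each indecomposable $\lambda$, it contains all the potentials having the symmetries of $\lambda$ (theorem \ref{theolinear}).
\end{itemize}

The closest earlier result is a theorem of Schrijver \cite{Schrijver}, applied to graphs by Regts \cite{Regts}: the invariant tensors are spanned by the flavour factors of \emph{all} graphs, including the disconnected ones. These graphs do not occur in renormalization, and our work is to get rid of them, and then of the graphs with subdivergences. We do so by writing a bundle of free lines as a linear combination of highly connected graphs, in the spirit of the connectors of Lov\'asz and Szegedy \cite{LS}. A Perron-Frobenius argument, as in \cite{EHK}, gives one connected graph with a nonzero antisymmetric part. We replace it by a tower of cyclic covers, whose values remain nonzero by a congruence modulo $p$, of the kind familiar for periodic knots \cite{Murasugi}. The antisymmetric part of such a cover is a product of determinants, which can be contracted into free lines.

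Three restrictions must be kept in mind. First, the results are false for complex couplings. Second, we treat symmetries acting on flavours; gauge and supersymmetric identities, which rely on relations between the integrals of different graphs, are outside our scope. Third, we do not exclude an accidental cancellation to all orders in one particular scheme, such as minimal subtraction.\\

The paper has four sections. The first one introduces networks of tensors and the class of solid networks. The spanning theorem is proved in the second one. The third section deals with Green functions and Hopf subalgebras, and the last one with quartic potentials.\\

{\bf Notations.}
\begin{enumerate}
\item $E$ is a Euclidean space of dimension $d\geq 1$, with orthonormal basis $(e_1,\ldots,e_d)$. We identify $E\otimes E$ with $\End(E)$, and we put
$$\delta=\sum_i e_i\otimes e_i,\qquad \epsilon=\sum_{\sigma\in\mathfrak{S}_d}\sgn(\sigma)\,e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(d)}.$$
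\item $S^nE\subseteq E^{\otimes n}$ is the space of symmetric tensors, and $\Sym$ is the orthogonal projection onto it.
\item Graphs may have self-loops and multiple edges, so cycles may have length $1$ or $2$. The girth is the least length of a cycle. A trail is a walk with no repeated edge. A graph is 1PI if it is connected and has no bridge.
\end{enumerate}

\section{Networks of tensors}

\subsection{Definitions and covariants}

We fix a finite set $A$ of labels, and integers $n_a\geq 3$ for $a\in A$. A \emph{system} on $E$ is an element $T=(T_a)$ of $\T(E)=\bigoplus_a E^{\otimes n_a}$. The tensors $T_a$ need not be symmetric. The stabilizer of $T$ in $O(E)$ is denoted by $G_T$.

\begin{defi}
\begin{enumerate}
\item A network is a finite set of vertices, each with a label $a$ and $n_a$ numbered half-edges. Some of the half-edges are joined in pairs to form edges. The others are the legs, and they are numbered. A generalized network may also contain free lines, which have no vertex and whose two ends are legs.
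\item If $\Gamma$ has $n$ legs, $w_\Gamma(T)\in E^{\otimes n}$ is obtained by placing $T_a$ on each vertex of label $a$, placing $\delta$ on each free line, and contracting along the edges.
\item A covariant is an $O(E)$-equivariant polynomial map $\T(E)\longrightarrow E^{\otimes n}$. If $n=0$, it is called an invariant.
\end{enumerate}
\end{defi}

By the first fundamental theorem for the orthogonal group \cite{Weyl}, the covariants are the linear combinations of the maps $w_\Gamma$, where $\Gamma$ runs over generalized networks. We shall use the following form of Schrijver's theorem \cite{Schrijver,Regts}.

\begin{prop}\label{propschrijver}
Let $T$ be a system and $\xi\in(E^{\otimes n})^{G_T}$. Let $T'_1,\ldots,T'_s$ be systems outside the orbit of $T$. There exists a covariant $F$ such that $F(T)=\xi$ and $F(T'_j)=0$ for all $j$.
\end{prop}

\begin{proof} The union of the orbits of these systems is compact. On it, we define a continuous equivariant map by sending $gT$ to $g\xi$, and the other orbits to $0$. By the Stone-Weierstrass theorem and averaging over $O(E)$, this map is a uniform limit of covariants. So $(\xi,0,\ldots,0)$ is in the closure of the space of all $(F(T),F(T'_1),\ldots,F(T'_s))$. This space is finite-dimensional, hence closed. \end{proof}

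\begin{defi}
A system $T$ is decomposable if $T=0$, or if there is a subspace $U\neq 0,E$ such that $T_a\in U^{\otimes n_a}\oplus(U^\perp)^{\otimes n_a}$ for all $a$.
\end{defi}

Considering eigenspaces, we see that $T\neq 0$ is decomposable if and only if some non-scalar symmetric endomorphism acts in the same way on all the tensor factors of each $T_a$. This is a rank condition on a linear system, so the decomposable systems form an algebraic subset of $\T(E)$.

For any $T$, there is an orthogonal decomposition $E=U_0\oplus U_1\oplus\cdots\oplus U_s$ such that $T=T^{(1)}+\cdots+T^{(s)}$, with $T^{(i)}\in\T(U_i)$ indecomposable. For $n\geq 1$, we denote by $I_n(T)$ the space of sums $\xi_1+\cdots+\xi_s$, with $\xi_i\in U_i^{\otimes n}$, such that $g\xi_i=\xi_j$ for every isometry $g:U_i\longrightarrow U_j$ sending $T^{(i)}$ to $T^{(j)}$. If $T$ is indecomposable,
$$I_n(T)=(E^{\otimes n})^{G_T}.$$
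If $\Gamma$ is a connected network with $n$ legs, then $w_\Gamma(T)=\sum_i w_\Gamma(T^{(i)})$, so $w_\Gamma(T)\in I_n(T)$.

\subsection{Solid networks}

\begin{defi}
Let $k\geq 1$. A nonempty connected network is $k$-solid if:
\begin{enumerate}
\item[\rm(S1)] It has no cycle of length $\leq k$.
\item[\rm(S2)] Any two distinct legs are carried by vertices at distance $>k$.
\item[\rm(S3)] Whenever its vertices are split into two parts joined by at most $k$ edges, one of the two parts induces a forest.
\end{enumerate}
\end{defi}

A half-edge at a vertex of a subtree $\tau$ is \emph{outgoing} if it does not belong to an edge of $\tau$. If all valences are at least $3$, a subtree with $t$ vertices has at least $t+2$ outgoing half-edges. A network which is a tree has a vertex with two legs. So a $k$-solid network contains a cycle, and has more than $k$ vertices.

A subgraph consists of a set of vertices, all their half-edges, and some of the edges between them. Its legs are its remaining half-edges.

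\begin{lemma}\label{lemprimitive}
Let $\Gamma$ be $k$-solid with $n\geq 1$ legs, and $k\geq 2n$. Then $\Gamma$ is 1PI, and every subgraph $\gamma\neq\Gamma$ containing a cycle has more than $n$ legs.
\end{lemma}

\begin{proof} Consider a splitting of the vertices into two parts joined by at most $n$ edges. Let $\tau$ be a component, with $t$ vertices, of a part which induces a forest. Its outgoing half-edges are legs of $\Gamma$ or belong to the cut, so $t+2\leq 2n\leq k$. By (S2), $\tau$ carries at most one leg of $\Gamma$, so it meets at least two edges of the cut. Together with (S3), this excludes bridges.

Let $\gamma$ contain a cycle and have at most $n$ legs. By (S3), the vertices outside $\gamma$ induce a forest, say with $j$ components. Then $\gamma$ has at least $(n-j)+2j$ legs, plus two for each omitted edge between its vertices. So $j=0$ and no edge is omitted: $\gamma=\Gamma$. \end{proof}

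\begin{lemma}\label{lemglue}
Let $\Omega$ be $(k+N)$-solid with $N$ legs. Let $\Gamma$ be obtained from $\Omega$ by joining some pairs of legs, and by adding new vertices all of whose half-edges are joined to legs of $\Omega$. Then $\Gamma$ is $k$-solid.
\end{lemma}

\begin{proof} Clearly $\Gamma$ is connected. Call \emph{long} a path of $\Omega$ between the vertices carrying two distinct legs of $\Omega$; its length is $>k+N$. Any cycle of $\Gamma$ which is not in $\Omega$ contains a long path, and so does any path between two legs of $\Gamma$. This gives (S1) and (S2).

Split the vertices of $\Gamma$ into two parts joined by at most $k$ edges. One of these parts induces a forest in $\Omega$. A component of this forest with $t$ vertices satisfies $t+2\leq k+N$, so it contains no long path. Hence this part also induces a forest in $\Gamma$. \end{proof}

\section{The spanning theorem}

In the first two subsections, $T$ is a fixed indecomposable system.

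\subsection{Ladders}

A \emph{slice} of $T$ is a matrix obtained from some $T_a$ by choosing an ordered pair of distinct indices and fixing the values of all the others. The family of slices is stable under transposition. We put
$$\Phi(X)=\sum_{L\ \mathrm{slice}}L\,X\,{}^tL,\qquad X\in\End(E).$$
As an element of $E^{\otimes 4}$, $\Phi$ is a sum of tensors of \emph{rungs}. A rung is a network with two vertices of the same label $a$, joined by $n_a-2\geq 1$ edges, each vertex having one input leg and one output leg. So $\Phi^j$ is a sum of tensors of \emph{ladders}, made of $j$ rungs in series. We number the legs of a ladder by $1,2$ at one end and by $3,4$ at the other, in either order.

\begin{lemma}\label{lemladder}
There exists a positive definite $\rho\in S^2E$ such that $\rho\otimes\rho$ is a linear combination of tensors of ladders with at least two rungs.
\end{lemma}

\begin{proof} The map $\Phi$ is self-adjoint and preserves $S^2E$. Moreover $\langle X,\Phi Y\rangle\geq 0$ if $X$ and $Y$ are positive semidefinite. Let $r$ be the largest eigenvalue of $\Phi$ on $S^2E$; it is positive, as $\langle\delta,\Phi\delta\rangle>0$.

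Let $X$ be an eigenvector for $r$, with positive and negative parts $X_+$ and $X_-$. The matrix $X'=X_++X_-$ has the same norm as $X$, and
$$\langle X',\Phi X'\rangle=\langle X,\Phi X\rangle+4\langle X_+,\Phi X_-\rangle\geq r\|X'\|^2.$$
So $\Phi X'=rX'$, and $\Phi X_\pm=rX_\pm$. Therefore $LX_\pm{}^tL\leq rX_\pm$ for each slice $L$, and the range $U$ of $X_\pm$ is stable under all slices. This means that each $T_a$, seen as a multilinear form, vanishes when one argument is in $U$ and another in $U^\perp$. As $T$ is indecomposable, $U=0$ or $E$. Hence every eigenvector for $r$ is positive or negative definite.

If $X$ and $Y$ are two such eigenvectors, $Y-tX$ is singular for some real $t$, so it is zero. The eigenspace is thus a line, spanned by a positive definite $\rho$ of norm $1$. Choose a polynomial $P$ divisible by $x^2$, equal to $1$ at $r$ and to $0$ at the other eigenvalues of $\Phi$ on $S^2E$. Then $\rho\otimes\rho=P(\Phi)\circ\Sym$. \end{proof}

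\begin{lemma}\label{lembase}
There exists a connected network $B$ with $2d$ legs such that $\langle w_B(T),\epsilon\otimes\epsilon\rangle\neq 0$. Moreover, when legs are not counted, all the vertices of $B$ have degree $\geq 2$, and at least one has degree $\geq 3$.
\end{lemma}

\begin{proof} Take $d$ copies of $\rho\otimes\rho$, indexed by $\Z/d\Z$, and contract the fourth index of each copy with the third index of the next one. List the $d$ first indices, then the $d$ second indices. The resulting tensor has coordinates $\tr(\rho^d)\rho_{i_1j_1}\cdots\rho_{i_dj_d}$. Its inner product with $\epsilon\otimes\epsilon$ is $d!\det(\rho)\tr(\rho^d)>0$.

By lemma \ref{lemladder}, this tensor is a linear combination of networks, each made of $d$ ladders chained by their last rungs. One of them has a nonzero inner product with $\epsilon\otimes\epsilon$. Its vertices carry at most one leg, and those of the last rungs carry none. \end{proof}

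We also denote by $B$ the underlying graph, without its legs. Let $b$ be its number of vertices and $q$ its maximal degree. We put $\kappa=2q^b$.

\begin{lemma}\label{lemtree}
In any cover of the graph $B$, a subtree $\tau$ with $o$ outgoing half-edges has at most $\kappa o$ vertices.
\end{lemma}

\begin{proof} We have $o=2+\sum_{v\in\tau}(\deg v-2)$, with nonnegative terms. So at most $2o$ vertices of $\tau$ have degree $\geq 3$ or carry an outgoing half-edge. From any vertex of $\tau$, there is a path of length $<b$ in the cover to a vertex of degree $\geq 3$. Following it until it ends or uses an edge outside $\tau$, we reach one of these vertices. A ball of radius $b-1$ has at most $q^b$ vertices, and the result follows. \end{proof}

\subsection{Cyclic covers}

Let $H$ be a finite connected graph containing a cycle, with no legs and with a real tensor on each vertex. The complete contraction of these tensors is denoted by $w(H)$. We orient the edges and call them $f_1,\ldots,f_s$.

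For a prime $p$, the cover $H^{(p)}$ has vertices $(v,x)$, where $v$ is a vertex of $H$ and $x\in\Z/p\Z$. An edge $f_i$ from $u$ to $v$ lifts to the edges from $(u,x)$ to $(v,x+2^i)$. The vertex $(v,x)$ carries the tensor of $v$, with the same numbering of half-edges. Going around a cycle of $H$ adds to $x$ a constant, which we call the \emph{shift} of this cycle.

\begin{lemma}\label{lemcover}
For all large enough primes $p$:
\begin{enumerate}
\item Every cycle of $H$ has a nonzero shift.
\item The girth of $H^{(p)}$ is larger than the girth of $H$.
\item The preimage of a connected subgraph containing a cycle is connected.
\item If $w(H)\neq 0$, then $w(H^{(p)})\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. A shift is a nonempty signed sum of distinct terms $2^i$. It is nonzero modulo $p$ if $p>2^{s+1}$.

2. A cycle of $H^{(p)}$ projects to a closed walk without backtracking, which contains a cycle of $H$. If its length is at most the girth of $H$, this walk is itself a cycle, of shift $0$. This contradicts the first point.

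3. A nonzero shift generates $\Z/p\Z$.

4. Let $R\subset\R$ be the ring generated by the coordinates of the tensors and by $1/w(H)$. The number $w(H^{(p)})$ is a sum, over the colourings of the edges by $\{1,\ldots,d\}$, of products of coordinates. The group $\Z/p\Z$ permutes these colourings and preserves their weights. A fixed colouring is the lift of a colouring of $H$, and its weight is the $p$-th power of the weight of the latter. The other orbits have $p$ elements. So
$$w(H^{(p)})\equiv w(H)^p\pmod{pR}.$$
If $w(H^{(p)})=0$, then $p$ is invertible in $R$. By the Nullstellensatz, there is a morphism from $R$ to a number field. As $R$ is finitely generated, its image is contained in $\mathcal{O}[1/N]$ for some integer $N\geq 1$, where $\mathcal{O}$ is the ring of integers. So only finitely many primes are invertible in $R$. \end{proof}

\begin{prop}\label{propresolution}
Let $k,m\geq 1$. There exist finitely many $k$-solid networks $\Omega$ with $2dm$ legs, and signs $\sgn(\Omega)$, such that the invariant
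$$c=\sum_\Omega\sgn(\Omega)\langle w_\Omega,\epsilon^{\otimes 2m}\rangle$$
does not vanish at $T$.
\end{prop}

\begin{proof} {\it First step: construction.} Let $H_0$ be obtained by joining all the legs of $B$ to a new vertex, with the tensor $\epsilon\otimes\epsilon$. This vertex and its lifts are called \emph{special}; the others are \emph{ordinary}, and carry the tensors of $T$. By lemma \ref{lembase}, $w(H_0)\neq 0$.

We put $H_{j+1}=H_j^{(p_j)}$, where $p_j>k$ is a prime for which lemma \ref{lemcover} holds. Then $w(H_j)\neq 0$, the girth of $H_j$ is $>j$, and the preimage $B_j$ of $B$ in $H_j$ is connected. No two special vertices are adjacent. Their number tends to infinity with $j$, while the degrees remain bounded. So we can fix $j\geq 4k\kappa$ such that $H_{j+1}$ has $m$ special vertices at mutual distances $>2k+2$. We mark these vertices.

A \emph{resolution} $\Omega$ is a network obtained from $H_{j+1}$ as follows. We delete the marked vertices, so that their $2dm$ edges become legs. For each other special vertex, we choose $\sigma\in\mathfrak{S}_d$, we delete the vertex, and we join its $i$-th edge to its $(d+\sigma(i))$-th edge for $1\leq i\leq d$. The sign of $\Omega$ is the product of the signs of these permutations. Since
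$$\epsilon_{i_1\ldots i_d}\,\epsilon_{j_1\ldots j_d}=\sum_\sigma\sgn(\sigma)\,\delta_{i_1j_{\sigma(1)}}\cdots\delta_{i_dj_{\sigma(d)}},$$
the sum $c$ over all resolutions satisfies $c(T)=w(H_{j+1})\neq 0$. It is an invariant because $\epsilon\otimes\epsilon$ is fixed by $O(E)$. It remains to prove that each resolution is $k$-solid.\\

{\it Second step: {\rm(S1)} and {\rm(S2)}.} A resolution $\Omega$ contains $B_{j+1}$ as a spanning subgraph, so it is connected. A cycle of $\Omega$ of length $\leq k$ would give a closed trail of $H_{j+1}$ of length $\leq 2k$, which the girth forbids. A path of length $\leq k$ between two legs of $\Omega$ would give a trail of length $\leq 2k+2$ between two marked vertices. If these are equal, this contradicts the girth; otherwise, it contradicts their choice.\\

{\it Third step: {\rm(S3)}.} Let $S$ be a set of vertices of $\Omega$ joined to its complement by at most $k$ edges. Call a vertex of $B_j$ \emph{full}, \emph{empty} or \emph{mixed} according as its fibre in $B_{j+1}$ is contained in $S$, is disjoint from $S$, or neither. A path of $B_j$ from a full vertex to an empty one would lift to $p_j>k$ disjoint paths, each crossing the cut. So, replacing $S$ by its complement if necessary, we may assume that there is no full vertex. Then $S$ projects into the set $V$ of mixed vertices.

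Call an edge of $B_j$ \emph{clean} if none of its lifts is in the cut. At most $k$ edges are not clean. Along a clean edge, the intersections of $S$ with the two fibres are translates of each other. So a clean edge with one end in $V$ has both ends in $V$. Moreover, a cycle of clean edges in $V$ would give a nonempty proper subset of $\Z/p_j\Z$ invariant under a nonzero shift, which is impossible. Hence the clean edges form a forest on $V$, whose trees have together at most $2k$ outgoing half-edges in $B_j$. By lemma \ref{lemtree}, $|V|\leq 2k\kappa$.

Suppose that $S$ contains a cycle of $\Omega$. Then $H_{j+1}$ has a cycle whose ordinary vertices are in $S$. Its projection does not backtrack, so $H_j$ has a cycle whose ordinary vertices are in $V$. At least half of the vertices of this cycle are ordinary, so its length is at most $4k\kappa\leq j$. This contradicts the girth of $H_j$. So $S$ induces a forest. \end{proof}

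\subsection{Generation of the invariant tensors}

We first obtain an identity between polynomial maps.

\begin{theo}\label{theoidentity}
Let $T$ be an indecomposable system, let $F_1,\ldots,F_s$ be covariants, and let $k\geq 1$. There exists an invariant $c$, with $c(T)\neq 0$, such that each $cF_i$ is a linear combination of maps $w_\Gamma$ with $\Gamma$ a $k$-solid network.
\end{theo}

\begin{proof} Write the $F_i$ as linear combinations of generalized networks. Call \emph{strands} of such a network its edges, its free lines, and its legs attached to vertices. Choose $m\geq 1$ such that all these networks have at most $m$ strands. Apply proposition \ref{propresolution} with $k+2dm$ instead of $k$, and consider the covariant $\sum\sgn(\Omega)w_\Omega$. Its indices form $2m$ groups of $d$.

We antisymmetrize each group. As the antisymmetric tensors of $E^{\otimes d}$ are the multiples of $\epsilon$, and $\|\epsilon\|^2=d!$, the result is
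$$(d!)^{-2m}\,c\,\epsilon^{\otimes 2m}.$$
Contracting the last $d-1$ indices of $\epsilon$ with those of a second copy gives $(d-1)!\,\delta$. So $c\,\delta^{\otimes m}$ is a linear combination of networks obtained from the $\Omega$ by joining pairs of legs.

Let $\Gamma$ be a generalized network with $m'\leq m$ strands. In $\delta^{\otimes m}$, use $m'$ factors as the strands of $\Gamma$, attaching the vertices of $\Gamma$ to their ends, and take the trace of each other factor. This gives $d^{m-m'}w_\Gamma$. Applying the same operations to the expression of $c\,\delta^{\otimes m}$, we write $c\,w_\Gamma$ as a linear combination of networks, which are $k$-solid by lemma \ref{lemglue}. \end{proof}

\begin{theo}\label{theospan}
Let $T$ be any system, and $n,k\geq 1$. The tensors $w_\Gamma(T)$, where $\Gamma$ runs over the $k$-solid networks with $n$ legs, span $I_n(T)$. In particular, if $T$ is indecomposable, they span $(E^{\otimes n})^{G_T}$.
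\end{theo}

\begin{proof} Keep one summand of $T$ in each isometry class, say $T^{(1)},\ldots,T^{(t)}$, ordered by nondecreasing dimension. An element of $I_n(T)$ is determined by its components $\xi_1,\ldots,\xi_t$, and $\xi_i$ is invariant under the stabilizer of $T^{(i)}$ in $O(U_i)$.

Fix $i$ and such an invariant tensor $\xi_i$. For $j<i$, embed $U_j$ isometrically in $U_i$. Then $T^{(j)}$ becomes a system on $U_i$ outside the orbit of $T^{(i)}$: it is decomposable if $\dim U_j<\dim U_i$, and not isometric to $T^{(i)}$ otherwise. Proposition \ref{propschrijver} gives a covariant $F$ on $\T(U_i)$ equal to $\xi_i$ at $T^{(i)}$ and to $0$ at these $T^{(j)}$. With $c$ given by theorem \ref{theoidentity}, the covariant $cF/c(T^{(i)})$ has the same values, and is a linear combination of $k$-solid networks. We conclude by triangularity. \end{proof}

{\bf Remark.} The tensors must be real. If $z\in\C^2$ is a nonzero isotropic vector and $T=z^{\otimes 4}$, then $T$ has no orthogonal decomposition, but every network with an edge gives $0$.

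\section{Green functions of a theory with flavours}

\subsection{Feynman graphs and couplings}

Following \cite{Foissy3}, a theory has a finite set of types of half-edges with an involution $\iota$, and a finite set $\calV$ of vertex types, which are multisets of at least three types. We assume that $\calV$ is stable under $\iota$.

In a \emph{typed graph}, every half-edge has a type, every edge joins types $h$ and $\iota h$, and the types around each vertex form an element of $\calV$. A \emph{Feynman graph} is a 1PI typed graph with at least one cycle, such that the types of its legs form either an element of $\calV$ (vertex type) or a pair $\{h,\iota h\}$ (edge type). The Hopf algebra $\h$ is the polynomial algebra over $\C$ on the isomorphism classes of Feynman graphs, graded by the loop number $\ell$. Its coproduct is
$$\Delta(\Gamma)=\sum_\gamma\gamma\otimes\Gamma/\gamma,$$
where $\gamma$ runs over the subgraphs whose components are Feynman graphs. Its completion is denoted by $\widehat{\h}$. By lemma \ref{lemprimitive}, if $n$ is the highest valence in $\calV$, every $2n$-solid Feynman graph with $n$ legs is primitive.

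\begin{defi}
\begin{enumerate}
\item A flavour space is a Euclidean space $E$ with a decomposition $E\otimes\C=\bigoplus_hE_h$, orthogonal for the Hermitian product, such that $\overline{E_h}=E_{\iota h}$. The group $K$ of rotations of the fields is the subgroup of $O(E)$ which preserves each $E_h$.
\item Let $\calW$ be the set of words $\bfh=(h_1,\ldots,h_n)$ whose multiset is in $\calV$. For a tensor $\lambda$, we denote by $\lambda_\bfh$ its component in $E_{h_1}\otimes\cdots\otimes E_{h_n}$. A coupling is a real tensor $\lambda=\sum_n\lambda_n\in\bigoplus_nS^nE$ such that $\lambda_\bfh=0$ for $\bfh\notin\calW$. The space of couplings is $\calC$, and $G_\lambda$ is the stabilizer of $\lambda$ in $K$.
\item If $\Gamma$ is a typed graph with numbered legs, its flavour factor $w_\Gamma(\lambda)$ is obtained by placing on each vertex the corresponding $\lambda_\bfh$, and contracting along the edges with the bilinear form of $E$. We put $\bw_\Gamma=\Sym\circ w_\Gamma$.
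\end{enumerate}
\end{defi}

The group $K$ is a product of orthogonal and unitary groups. To a coupling we attach the system
$$T(\lambda)=(\mathrm{Re}\,\lambda_\bfh,\mathrm{Im}\,\lambda_\bfh)_{\bfh\in\calW},$$
and we say that $\lambda$ is indecomposable if $T(\lambda)$ is. In this case the supports of the tensor factors of the $\lambda_\bfh$ span $E\otimes\C$, so those of type $h$ span $E_h$. Hence $G_{T(\lambda)}$ preserves each $E_h$, and is equal to $G_\lambda$.

We have $\overline{\lambda_\bfh}=\lambda_{\iota\bfh}$, and the bilinear form pairs $E_h$ with $E_{\iota h}$ only. Consequently, for a given underlying graph, the networks evaluated at $T(\lambda)$ and the typed graphs evaluated at $\lambda$ span the same complex space of polynomial maps. This allows us to apply the results of the second section to typed graphs.

The Green functions are the series
$$X(\lambda)=\sum_{\Gamma\text{ of vertex type}}\frac{w_\Gamma(\lambda)}{|\Aut\,\Gamma|}\,\Gamma,\qquad
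Y(\lambda)=\sum_{\Gamma\text{ of edge type}}\frac{w_\Gamma(\lambda)}{|\Aut\,\Gamma|}\,\Gamma.$$
The sums run over the isomorphism classes of Feynman graphs with numbered legs. Automorphisms fix the legs, and the numbering is forgotten in $\h$. So the total coefficient of a graph $\Gamma$ is a positive multiple of $\bw_\Gamma(\lambda)$. We have $X(\lambda)\in\calC\otimes\widehat{\h}$, and $Y(\lambda)$ is a symmetric matrix with coefficients in $\widehat{\h}$, which preserves each $E_h$. Their components of loop number $\ell$ are denoted by $X_\ell(\lambda)$ and $Y_\ell(\lambda)$.

The next formula is the version with flavours of van Suijlekom's formula \cite{Suijlekom}. We write $w_\Gamma(\mu;P)$ for the flavour factor computed with $\mu$ on the vertices and the symmetric matrix $P$ on the edges.

\begin{prop}\label{propcoproduct}
We have
$$\Delta X(\lambda)=X(\lambda)\otimes 1+\sum_{\Gamma\text{ of vertex type}}\frac{w_\Gamma\big(\lambda+X(\lambda);(1-Y(\lambda))^{-1}\big)}{|\Aut\,\Gamma|}\otimes\Gamma.$$
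The same formula gives $\Delta Y(\lambda)$, with first term $Y(\lambda)\otimes 1$ and a sum over the graphs of edge type.
\end{prop}

\begin{proof} A pair $(\Gamma',\gamma)$ with $\gamma\neq\Gamma'$ amounts to the graph $\Gamma=\Gamma'/\gamma$, decorated as follows. Each vertex carries either nothing, or a graph of vertex type whose legs are identified with the half-edges of this vertex. Each edge carries a finite chain, possibly empty, of graphs of edge type. This correspondence preserves isomorphisms, so it preserves sums weighted by the inverses of the numbers of automorphisms. The flavour factor of $\Gamma'$ is the contraction along $\Gamma$ of the flavour factors of the decorations. Summing over the decorations gives $\lambda+X(\lambda)$ on each vertex and $\sum_{j\geq 0}Y(\lambda)^j$ on each edge. \end{proof}

\subsection{Classification of the Hopf families}

For $t>0$, the rescaled coupling is $t\cdot\lambda=\sum_nt^{n-2}\lambda_n$. If $\Gamma$ has $\ell$ loops and $n$ legs, then
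\begin{equation}\label{eqscale}
w_\Gamma(t\cdot\lambda)=t^{2\ell+n-2}w_\Gamma(\lambda).
\end{equation}

\begin{defi}
Let $Z\subseteq\calC$.
\begin{enumerate}
\item $\h_Z$ is the subalgebra of $\h$ generated by the coordinates of the $X_\ell(\lambda)$ and $Y_\ell(\lambda)$, for $\ell\geq 1$ and $\lambda\in Z$. We say that $Z$ is Hopf if $\h_Z$ is a Hopf subalgebra.
\item $\widehat{Z}$ is the Zariski closure in $\calC$ of $\{t\cdot g\lambda\mid t>0,\ g\in K,\ \lambda\in Z\}$.
\end{enumerate}
\end{defi}

The maps $X_\ell$ and $Y_\ell$ are polynomial and $K$-equivariant. With (\ref{eqscale}), this gives $\h_Z=\h_{\widehat{Z}}$.\\

{\bf Example.} If $Z$ is parametrized polynomially by coupling constants $\alpha_1,\ldots,\alpha_N$, then $\h_Z$ is generated by the coefficients of the monomials in the $\alpha_i$, at each loop number. The graduations of \cite{Foissy3} correspond to one-dimensional spaces $E_h$ and to monomial parametrizations.

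\begin{theo}\label{theohopf}
Let $Z\subseteq\calC$.
\begin{enumerate}
\item If $Z$ is Hopf, then $\calC^{G_\lambda}\subseteq\widehat{Z}$ for every indecomposable $\lambda\in Z$.
\item If the indecomposable elements of $Z$ are Zariski dense in $Z$, the converse holds.
\end{enumerate}
\end{theo}

The density hypothesis holds, for instance, if $Z$ is parametrized polynomially by $\R^N$ and has one indecomposable element.\\

\begin{proof} 1. We fix an indecomposable $\lambda\in Z$ and put $G=G_\lambda$. Let $k$ be twice the highest valence. By lemma \ref{lemprimitive}, a $k$-solid typed graph whose legs form a word of $\calW$ is a Feynman graph of vertex type. Hence, if we project a linear combination of $k$-solid networks onto a component $\bfh\in\calW$ and then symmetrize, we obtain a linear combination of the $\bw_\Gamma$, with $\Gamma$ of vertex type. We also note that $\nu=\sum_{\bfh\in\calW}\Sym(\nu_\bfh)$ for every $\nu\in\calC$.\\

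{\it First step.} Let $\nu\in\calC^G$. By theorem \ref{theospan} and these observations, $\nu$ is a linear combination of the $\bw_\Gamma(\lambda)$, with $\Gamma$ of vertex type. The values of a character of $\h$ on Feynman graphs can be chosen freely. So there is a character $\phi$, nonzero on finitely many Feynman graphs only, such that
$$\phi(X(\lambda))=\nu,\qquad\phi(Y(\lambda))=0.$$

{\it Second step.} The set $\widehat{Z}$ is the zero set of a single $K$-invariant polynomial $f$: take the sum of the squares of its equations and average over $K$. By the first fundamental theorem for the orthogonal and general linear groups \cite{Weyl}, $f$ is a linear combination of flavour factors of typed graphs without legs. So $f(\mu)=\widetilde{f}(T(\mu))$ for an invariant $\widetilde{f}$.

Apply theorem \ref{theoidentity} at $T(\lambda)$ to the covariants $T\mapsto\widetilde{f}(T)T_a$, for all labels $a$. We obtain a polynomial $c$ on $\calC$, with $c(\lambda)\neq 0$, such that the map $\mu\mapsto c(\mu)f(\mu)\mu$ is a linear combination of the maps $\bw_\Gamma$, with $\Gamma$ of vertex type. Hence there is a linear form $\psi$ on $\h$, supported on finitely many connected graphs of vertex type, such that
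\begin{equation}\label{eqpsi}
\psi(X(\mu))=c(\mu)f(\mu)\mu\qquad\text{for all }\mu\in\calC.
\end{equation}
If $\mu\in Z$, then $\psi(X(t\cdot\mu))=0$ for all $t>0$. By (\ref{eqscale}), $\psi(X_\ell(\mu))=0$ for each $\ell$. Since $\psi$ also vanishes on $1$, on the graphs of edge type and on disconnected graphs, it vanishes on $\h_Z$.\\

{\it Third step.} As $Z$ is Hopf, $(\phi\otimes\psi)\Delta X_\ell(\lambda)=0$ for all $\ell$. We sum over $\ell$. By proposition \ref{propcoproduct}, only finitely many terms occur, and we obtain
$$\psi(X(\lambda+\nu))=0.$$
This holds for every $\nu\in\calC^G$. By (\ref{eqpsi}), the polynomial map $c(\mu)f(\mu)\mu$ vanishes on the vector space $\calC^G$. As $c(\lambda)\lambda\neq 0$, the polynomial $f$ vanishes on $\calC^G$. So $\calC^G\subseteq\widehat{Z}$.\\

2. By density, $\h_Z$ is generated by the Green functions of the indecomposable $\lambda\in Z$. Fix one of them and put $G=G_\lambda$. The matrix $R=(1-Y(\lambda))^{-1/2}$ is symmetric, preserves each $E_h$, commutes with $G$, and has its coefficients in the completion $\widehat{\h_Z}$. We let it act on all the factors of a tensor, and we put
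$$\lambda'=R\big(\lambda+X(\lambda)\big)\in\calC^G\otimes\widehat{\h_Z}.$$
Sharing each propagator $R^2$ between its two ends, we obtain
$$w_\Gamma\big(\lambda+X(\lambda);R^2\big)=R^{-1}w_\Gamma(\lambda').$$
By proposition \ref{propcoproduct}, $\Delta X(\lambda)-X(\lambda)\otimes 1$ is therefore obtained by substituting $\lambda'$ for $\mu$ in the polynomials $X_\ell(\mu)$, $\mu\in\calC^G$, and then applying $R^{-1}$. Here $\lambda'$ and $R^{-1}$ are placed in the left tensor factor. As $\calC^G\subseteq\widehat{Z}$, the coefficients of these polynomials lie in $\h_{\widehat{Z}}=\h_Z$. The same argument applies to $Y$. So $\h_Z$ is a graded connected sub-bialgebra, hence a Hopf subalgebra. \end{proof}

{\bf Remarks.}
\begin{enumerate}
\item A representation of a compact Lie group has finitely many conjugacy classes of stabilizers \cite{Bredon}. So, under the density hypothesis, $Z$ is Hopf if and only if $\widehat{Z}$ is a finite union of sets $\widehat{\calC^G}$. For a given flavour space, only finitely many Hopf subalgebras are obtained in this way.
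\item Indecomposability cannot be dropped. The potential $x^4+2y^4$ gives the same Hopf subalgebra as a single field, and the symmetric term $x^2y^2$ is never generated.
\end{enumerate}

\subsection{Number of coupling constants}

A \emph{family with $N$ coupling constants} is a semi-algebraic subset of $\calC$ of dimension $N$, stable under rescaling.

\begin{cor}\label{cornumber}
Let $\lambda$ be indecomposable, let $G=G_\lambda$, and let $\calN$ be the normalizer of $G$ in $K$. The least number of coupling constants of a Hopf family containing $\lambda$ is
$$N(\lambda)=\dim\calC^G-\dim(\calN/G).$$
\end{cor}

\begin{proof} Let $\pi:\calC\longrightarrow\R^s$ be given by generators of the algebra of $K$-invariant polynomials. Its fibres are the $K$-orbits. If $Z$ is a Hopf family containing $\lambda$, theorem \ref{theohopf} shows that $\pi(\calC^G)$ lies in the Zariski closure of $\pi(Z)$. So $\dim Z\geq\dim\pi(\calC^G)$. By the slice theorem \cite{Bredon}, all the points of $\calC^G$ near $\lambda$ have stabilizer exactly $G$. Two of them are in the same $K$-orbit if and only if they are in the same $\calN$-orbit. Hence $\dim\pi(\calC^G)\geq N(\lambda)$.

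Conversely, the tangent space at $\lambda$ to the $\calN$-orbit is orthogonal to each $\lambda_n$. So it has a complement $Z$ in $\calC^G$ which contains the $\lambda_n$ and is spanned by homogeneous tensors. Then $Z$ is stable under rescaling and has dimension $N(\lambda)$. The map $\calN\times Z\longrightarrow\calC^G$ is a submersion at $(1,\lambda)$, so $\calC^G\subseteq\widehat{Z}$. By theorem \ref{theohopf}, $Z$ is Hopf. \end{proof}

{\bf Examples.}
\begin{enumerate}
\item For QCD with one-dimensional spaces $E_h$ and four nonzero couplings, $G$ acts trivially on $\calC$ and has finite index in $K$. So $N(\lambda)=4$, the value found on trees in \cite{Foissy3}.
\item For an indecomposable quartic potential in $d$ real fields with $G=\{\pm 1\}$, we obtain $N(\lambda)=\binom{d+3}{4}-\binom{d}{2}$.
\item For quartic potentials, $\calC^G$ always contains $\Sym(\delta\otimes\delta)$. If $\dim\calC^G\geq 2$, the invariants $\|\mu\|^2$ and $\langle\mu,\delta\otimes\delta\rangle$ are algebraically independent on $\calC^G$, so $N(\lambda)\geq 2$. Hence the $O(d)$ model is the only indecomposable quartic theory which is Hopf with one coupling constant.
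\end{enumerate}

\section{Quartic potentials in dimension four}

In this section there is one type of half-edge and one vertex, of valence $4$. So $\calC=S^4E$ and $K=O(E)$, and we take $\lambda$ itself as the system. We now give each graph its Feynman integral.

\subsection{Generic cutoffs}

Let $\calX$ be the set of continuous maps $\chi:\R_+\longrightarrow[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. It is convex, and complete for the uniform distance. Each $\chi\in\calX$ defines a proper-time regularization
$$\int_0^\infty\chi(a)e^{-a(p^2+1)}\,da$$
of the propagator; the values chosen for the mass and the cutoff scale play no role. At zero external momenta, the integral of a 1PI graph with $\ell$ loops is $(4\pi)^{-2\ell}A_\Gamma(\chi)$, where
$$A_\Gamma(\chi)=\int\frac{\prod_e\chi(a_e)e^{-a_e}\,da_e}{\Psi_\Gamma(a)^2},\qquad
\Psi_\Gamma(a)=\sum_{\tau\text{ spanning tree}}\ \prod_{e\notin\tau}a_e.$$
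Up to a nonzero constant, the term of degree $n$ with $\ell$ loops of the effective potential is
$$V_{n,\ell}(\lambda,\chi)=\sum_\Gamma A_\Gamma(\chi)\frac{w_\Gamma(\lambda)}{|\Aut\,\Gamma|}\in S^nE.$$
The sum runs over the 1PI quartic graphs with $\ell$ loops and $n$ numbered legs.

The polynomial $\Psi_\Gamma$ carries the same information as the cycle matroid $M$ of $\Gamma$, and we also write $\Psi_M$ and $A_M$. The integral $A_\Gamma$ is the product of the integrals of the blocks of $\Gamma$, which correspond to the connected components of $M$. Let $\calM$ be the set of isomorphism classes of matroids of blocks of 1PI graphs.

\begin{defi}
A cutoff $\chi$ is generic if the numbers $A_M(\chi)$, $M\in\calM$, are algebraically independent over $\Q$.
\end{defi}

\begin{prop}
The generic cutoffs form a dense $G_\delta$ subset of $\calX$.
\end{prop}

\begin{proof} {\it First step.} Let $P_1,\ldots,P_s$ be nonzero, pairwise non-proportional complex polynomials, of degree at most $1$ in each variable. We prove that the $P_i^{-2}$ are linearly independent, by induction on the number of variables.

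Suppose that $\sum b_iP_i^{-2}=0$, with all $b_i\neq 0$. Then $s\geq 2$, so some $P_i$ has an irreducible factor $Q$. Whenever $P_i=QP_i'$, the polynomial $P'_i$ involves none of the variables of $Q$. Multiplying the relation by $Q^2$ and restricting it to the hypersurface $Q=0$, we obtain
$$\sum_{Q\mid P_i}b_i(P'_i)^{-2}=0.$$
This is a relation in fewer variables, which is a contradiction.\\

{\it Second step.} We prove that the functions $A_M$, $M\in\calM$, are algebraically independent on $\calX$. Distinct monomials in them are the integrals $A_{M'}$ of non-isomorphic matroids $M'$. Consider a nontrivial relation $\sum b_{M'}A_{M'}=0$, and let $N\geq 1$ be the largest number of elements of a matroid occurring in it.

Choose $\chi_0\in\calX$ with $0<\chi_0<1$ on $(1,2)$, and continuous functions $\eta_1,\ldots,\eta_N$ with compact support in $(1,2)$. Evaluate the relation at $\chi_0+\sum t_i\eta_i$, for small $t_i$, and take the coefficient of $t_1\cdots t_N$. As the $\eta_i$ are arbitrary, we obtain
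$$\sum_{|M'|=N}b_{M'}\sum_{\sigma\in\mathfrak{S}_N}\Psi_{M'}(a_{\sigma(1)},\ldots,a_{\sigma(N)})^{-2}=0\qquad\text{on }(1,2)^N.$$
These polynomials have coefficients $0$ and $1$, and those coming from non-isomorphic matroids are distinct. This contradicts the first step.\\

{\it Third step.} A nonzero rational polynomial in the $A_M$ is continuous on $\calX$, polynomial on each segment, and not identically zero. So its zero set is closed with empty interior. We conclude by Baire's theorem. \end{proof}

We shall use Whitney's theorem \cite{Whitney}: a graph without isolated vertices which has the same cycle matroid as a simple $3$-connected graph is isomorphic to it.

\begin{lemma}\label{lemwhitney}
An $8$-solid quartic graph is determined by its cycle matroid, up to the numbering of its legs, among the connected quartic graphs.
\end{lemma}

\begin{proof} Remove the legs. The graph is simple, and its degrees are at least $3$ by (S2). Suppose that a set $D$ of at most two vertices separates two nonempty sets $S_1$ and $S_2$, which contain all the other vertices. At most $8$ edges leave $S_1$, so by (S3) one of $S_1$, $S_2$ induces a forest. A component of this forest with $t$ vertices sends at least $t+2\geq 3$ edges to $D$, so $t\leq 6$. Two of these edges end at the same vertex, giving a cycle of length at most $7$. This contradicts (S1).

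So the graph is $3$-connected, and Whitney's theorem applies. The number of legs at each vertex is determined by its degree. \end{proof}

\begin{theo}\label{theocutoff}
Let $\chi$ be a generic cutoff. For every Euclidean space $E$, every $\lambda\in S^4E$, every even $n\geq 2$ and every $\ell_*\geq 1$, the tensors $V_{n,\ell}(\lambda,\chi)$, $\ell\geq\ell_*$, span $I_n(\lambda)\cap S^nE$. In particular, if $\lambda$ is indecomposable, they span $(S^nE)^{G_\lambda}$.
\end{theo}

\begin{proof} These tensors belong to $I_n(\lambda)\cap S^nE$. Suppose that a linear form $\xi$ on $S^nE$ vanishes on all of them, but not on this space. Let $\mathbb{F}\subset\R$ be the field generated by the coordinates of $\lambda$ and $\xi$, and let $t$ be its transcendence degree over $\Q$.

By theorem \ref{theospan}, for every $k$ there is a $k$-solid graph $\Gamma$ with $n$ legs such that $\xi(\bw_\Gamma(\lambda))\neq 0$. Its loop number tends to infinity with $k$. So we can choose such graphs $\Gamma_0,\ldots,\Gamma_t$, all $\max(8,2n)$-solid, with loop numbers $\ell_*\leq\ell_0<\cdots<\ell_t$. Their matroids $M_0,\ldots,M_t$ belong to $\calM$.

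The equation $\xi(V_{n,\ell_i}(\lambda,\chi))=0$ is a polynomial relation over $\mathbb{F}$ between the numbers $A_M(\chi)$. In each of its monomials, the loop numbers of the blocks add up to $\ell_i$. So $A_{M_j}$ does not occur for $j>i$, and $A_{M_i}$ occurs only linearly, through the graphs whose matroid is $M_i$. By lemma \ref{lemwhitney}, its coefficient is a positive multiple of $\xi(\bw_{\Gamma_i}(\lambda))$, so it is not zero.

Let $\mathbb{L}$ be the field generated over $\Q$ by the $A_M(\chi)$ with $M\neq M_0,\ldots,M_t$. By induction on $i$, all the $A_{M_i}(\chi)$ belong to the compositum $\mathbb{LF}$, whose transcendence degree over $\mathbb{L}$ is at most $t$. But these $t+1$ numbers are algebraically independent over $\mathbb{L}$, as $\chi$ is generic. This is a contradiction. \end{proof}

\subsection{Linear relations preserved by the renormalization group}

Let $\beta=\beta_1+\beta_2+\cdots$ be the beta function in some scheme, for example minimal subtraction. We use only two standard facts. First, $\beta_j$ is an $O(E)$-equivariant polynomial vector field on $S^4E$, homogeneous of degree $j+1$. Second, after a normalization of $\lambda$,
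$$\beta_1(\lambda)_{ijkl}=\sum_{m,n}\big(\lambda_{ijmn}\lambda_{mnkl}+\lambda_{ikmn}\lambda_{mnjl}+\lambda_{ilmn}\lambda_{mnjk}\big).$$
A change of scheme transports $\beta$ by an equivariant formal diffeomorphism tangent to the identity. In particular, adding a finite constant to the counterterm of a primitive graph $\Gamma$ with four legs gives the change $\lambda\mapsto\lambda+t\,\bw_\Gamma(\lambda)$. We call these changes \emph{elementary}.

\begin{theo}\label{theolinear}
Let $W\subseteq S^4E$ be a linear subspace containing an indecomposable potential, and let $\chi$ be a generic cutoff. The following conditions are equivalent:
\begin{enumerate}
\item $(S^4E)^{G_\lambda}\subseteq W$ for every indecomposable $\lambda\in W$.
\item $\bw_\Gamma(W)\subseteq W$ for every primitive graph $\Gamma$ with four legs.
\item $V_{4,\ell}(\lambda,\chi)\in W$ for all $\lambda\in W$ and $\ell\geq 1$.
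\item The beta function is tangent to $W$ after every elementary change of scheme.
\item The beta function is tangent to $W$ in every scheme.
\end{enumerate}
\end{theo}

\begin{proof} Assume 1. An equivariant polynomial map from $S^4E$ to itself sends $\lambda$ into $(S^4E)^{G_\lambda}$. The indecomposable elements are dense in $W$, so such a map preserves $W$. This gives 2, 3 and 5, and 5 implies 4.

The implication $2\Longrightarrow 1$ follows from theorem \ref{theospan} and lemma \ref{lemprimitive}. The implication $3\Longrightarrow 1$ follows from theorem \ref{theocutoff}.\\

$4\Longrightarrow 1$. Taking $t=0$, we see that $\beta_1$ is tangent to $W$. We then differentiate the transported vector field at $t=0$ and keep its term of lowest degree. This shows that the bracket $[\beta_1,\bw_\Gamma]$ is tangent to $W$ for every primitive $\Gamma$.

Let $\lambda\in W$ be indecomposable, and let $\mu\in(S^4E)^{G_\lambda}$. By proposition \ref{propschrijver}, there is a covariant $F$ with symmetric values such that $F(\lambda)=\mu$. Let $f$ be the square of the norm. By theorem \ref{theoidentity} and lemma \ref{lemprimitive}, there is an invariant $c$, with $c(\lambda)\neq 0$, such that both $v=cF$ and $fv$ are linear combinations of the $\bw_\Gamma$ with $\Gamma$ primitive. Hence the vector field
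$$[\beta_1,fv]-f[\beta_1,v]=(\beta_1\cdot f)\,v$$
is tangent to $W$.

We claim that $\beta_1\cdot f$ is not identically zero on $W$. Viewing quartic tensors as operators on $E\otimes E$, we have $\langle\beta_1(\nu),\nu'\rangle=3\,\tr(\nu^2\nu')$. So $\beta_1$ is the gradient of $\tr(\nu^3)$, and $(\beta_1\cdot f)(\nu)=6\,\tr(\nu^3)$. If this polynomial vanished on $W$, then $\beta_1$ would be both tangent and orthogonal to $W$, so $\beta_1(\lambda)=0$. But, for $x\in E$,
$$\beta_1(\lambda)(x,x,x,x)=3\,\|\lambda(x,x,\cdot,\cdot)\|^2,$$
which is not always zero, as $\lambda\neq 0$. This proves the claim.

So $v$ sends a dense subset of $W$ into $W$, and therefore $v(W)\subseteq W$. In particular $\mu=v(\lambda)/c(\lambda)$ belongs to $W$. \end{proof}

{\bf Remark.} The relations without symmetry found in \cite{FGOO,HF} concern masses, for which power counting allows only one mass insertion per graph. Theorem \ref{theospan} describes these relations too. A graph with two legs and one mass insertion is a graph with four legs, seen as an endomorphism of $S^2E$. If $\lambda$ is indecomposable with symmetry group $G$, these endomorphisms span the algebra $\End_G(S^2E)$. So a linear space of mass matrices is preserved graph by graph if and only if it is stable under this algebra. When $G$ acts irreducibly on $E$, the traceless matrices form such a space, although they are not the fixed space of any subgroup of $O(E)$. For two real fields, this is the relation $m_{11}^2+m_{22}^2=0$ of \cite{HF}.

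\end{document}
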